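\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\begin{document}

\begin{center}
{\Large\bf Lorentz-Squeezed Bound States\\ and the Incoherence of Partons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kim argued in 1996 that the parton picture follows from the Lorentz
squeeze of an oscillator wave function, with an incoherence measured by
the ratio $e^{-2\eta}$ of two time scales. Here the inclusive cross
section itself is derived from the squeeze, for any number of spinless
quarks and any Lorentz-invariant potential. Averaged over Bjorken's
variable at fixed $Q^2$, it converges to the incoherent parton sum. For
smooth potentials and wave functions the correction is of order
$e^{-2\eta}$, while the interference between different quarks is smaller
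than every power of this quantity. It is also proved that the oscillator
loses its entire scaling cross section if the final states are denied
time-like excitations. The limiting distribution of the required
excitations is obtained in closed form.
\end{abstract}

\section{Introduction}\label{intro}

A hadron at rest is described by an amplitude, and a hadron in a hard
collision by probabilities~\cite{fey69}. Both descriptions refer to one
object, so it should be possible to derive the second from the first.

Kim~\cite{kim96} proposed that the Lorentz boost supplies the derivation.
A boost of rapidity $\eta$ stretches the covariant oscillator wave
function along one light-cone axis and compresses it along the other. The
internal period grows like $e^{\eta}$, and the time available to an
external probe~\cite{gribov66} shrinks like $e^{-\eta}$. From the ratio
$e^{-2\eta}$ he concluded that the quarks scatter incoherently. This
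argument compares two times in a Gaussian wave function. It does not sum
over final states, and it does not estimate an interference term. Does the
squeeze remove these terms from the cross section, and how fast?

We answer this question for the covariant $N$-quark wave equation, keeping
the interaction exactly in the initial and final states. There are three
results.

\begin{itemize}
\item[1).] For every Lorentz-invariant potential, and every wave function
on which the boost generator is defined, the averaged cross section tends
to the incoherent parton sum (Theorem~\ref{th1}).

\item[2).] For smooth potentials and wave functions, the diagonal terms
have an expansion in powers of $e^{-2\eta}$, and the interference terms
vanish to all orders (Theorem~\ref{th2}). The oscillator shows that the
first correction is present.

\item[3).] The final states of the oscillator must carry a number of
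time-like quanta of order $e^{2\eta}$. With the rule of
Ref.~\cite{kim96} that there are none, the scaling cross section is zero.
We find the threshold, and the fraction of the cross section recovered
above it (Theorem~\ref{th3}).
\end{itemize}

Section~\ref{hist} reviews the earlier work. In Sec.~\ref{kin}, Bjorken's
variable is identified with a squeeze parameter, and in Sec.~\ref{sum}
this is used to sum over final states. The parton picture is derived in
Sec.~\ref{parton}. Sections~\ref{osc} and~\ref{time} treat the oscillator
and its time-like excitations.

\section{Earlier Routes to the Parton Picture}\label{hist}

The wave equation we use goes back to Feynman, Kislinger and
Ravndal~\cite{fkr71}. They worked with an indefinite metric, and they
warned that omitting the time-like states conflicts with unitarity.
Normalizable solutions were used for form factors by Fujimura, Kobayashi
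and Namiki~\cite{fuji70}. Kim and Noz, and later Hussar, read a parton
distribution off the boosted wave function~\cite{kn77}.

Later discussions of incoherence concern reduced density matrices. Kim,
Wigner and Noz trace over the time separation~\cite{kw90}, and Kharzeev
traces over light-cone time~\cite{kh26}. De Palma and Hackl proved that
the entropy generated by a squeeze grows linearly also for non-Gaussian
states~\cite{dh22}. These results do not evaluate the sum over confined
final states.

That sum has its own literature. Covariant parton models obtain scaling
from selected classes of diagrams~\cite{lps71}. In nonrelativistic theory
there is the formal expansion of Gersch, Rodriguez and Smith~\cite{grs72},
which has been applied to confining forces~\cite{green93}. The
relativistic results closest to ours come from solvable models. Pace,
Salm\`e and Lev~\cite{psl98} recovered the parton model, after averaging,
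for a two-body light-front oscillator with one charged constituent. Isgur
{\it et al.}~\cite{isgur01} did so for one scalar quark bound to an
infinitely heavy partner. Close, Isgur and Zhao~\cite{close01} included
two charges, and showed that the interference cancels between levels of
opposite parity. Such conclusions are not automatic: Paris and
Pandharipande~\cite{pp02} found a relativistic model in which the
final-state interaction survives at infinite momentum transfer.

To our knowledge, the following problems have remained open for covariant
bound states.

\begin{itemize}
\item[1).] Can the parton formula be proved without solving for the final
states, for any number of charges and any potential?
\item[2).] Which of its errors is measured by $e^{-2\eta}$?
\item[3).] Which final states are needed to build it?
\end{itemize}

\section{Bjorken's Variable as a Squeeze Parameter}\label{kin}

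We use the space-favored metric and put $v^\pm=v^0\pm v^3$, so that
$u\cdot v=u_\perp\cdot v_\perp-(u^+v^-+u^-v^+)/2$. Consider $N\ge2$
spinless quarks with real charges $e_a$, positions $X+y_a$ and momenta
$p_a=P/N+k_a$, where $\sum_a y_a=\sum_a k_a=0$. Then
\begin{equation}
[y_a^\mu,k_b^\nu]=ig^{\mu\nu}\gamma_{ab},\qquad
\gamma_{ab}=\delta_{ab}-\frac1N,\qquad \gamma=\gamma_{aa}.
\end{equation}
For $\Psi=e^{iP\cdot X}\psi(y)$ with $P^2=-M^2<0$, the equation
$(\sum_a p_a^2+V)\Psi=0$ becomes
\begin{equation}\label{H}
H\psi=M^2\psi,\qquad H=N\Big(\sum_a k_a^2+V(y)\Big).
\end{equation}
The inner product is that of $L^2(\mathbb R^{4(N-1)})$, and $\|\psi\|=1$.

We assume that $V$ is real, Lorentz-invariant and locally square
integrable. We take for $H$ any Lorentz-invariant self-adjoint operator
given by Eq.~(\ref{H}) on $C_c^\infty$.\footnote{One always exists.
Complex conjugation interchanges the two deficiency spaces, and every
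unitary representation of the Lorentz group is equivalent to its
conjugate. Hence von Neumann's construction can be made invariantly.}
Nothing is assumed about the growth of $V$ or the spectrum of $H$. The
covariant oscillator is the case $V=\sum_a y_a^2+{\rm const}$.

A boost along the third axis acts by the squeeze
\begin{equation}
(U(\eta)\psi)(y^+,y^-,y_\perp)=\psi(e^{-\eta}y^+,e^{\eta}y^-,y_\perp),
\qquad U(\eta)=e^{i\eta K}.
\end{equation}
Thus $U(\eta)^{-1}v^\pm U(\eta)=e^{\pm\eta}v^\pm$ for $v=y_a$ and $v=k_a$.
Our only general condition on $\psi$ is $\|K\psi\|<\infty$. The light-cone
momentum fraction of quark $a$ is
\begin{equation}
x_a=\frac1N+\frac{k_a^+}{M},
\end{equation}
and we write $\rho_a$ for its probability density in the state $\psi$.

Such bound states are not confined to the oscillator. Let $N=2$ and
$\zeta=\sqrt2\,y_1$, and let $V(\zeta^2)$ be $\zeta^2$ plus any bounded
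function of $\zeta^2$. For $l\ge1$, put
\begin{equation}\label{example}
\psi=\theta(\zeta^2)\,s^lR(s)\,
\frac{Y_{lm}(\hat{\boldsymbol\zeta})}{|\boldsymbol\zeta|^{l+1}},
\qquad s=\sqrt{\zeta^2}.
\end{equation}
The last factor solves the wave equation and is homogeneous of degree
$-l-1$. Equation~(\ref{H}) therefore reduces to
$-R''-R'/s+(l^2/s^2+V)R=M^2R/2$. This is a confining radial problem, and
its regular solutions make $\psi$ vanish like $(\zeta^2)^l$ on the light
cone. Both $\|\psi\|^2$ and $\|K\psi\|^2$ are bounded by a multiple of
$\int s|R|^2ds\int\cosh^{-2l}\beta\,d\beta<\infty$. Related reductions
appear in Ref.~\cite{ah89}.

Let the hadron now absorb a space-like momentum $q$, with $q^2=Q^2$. We
use Bjorken's variables $x=Q^2/(-2P\cdot q)$ and $\omega=1/x$, and put
$\ep=1/Q^2$. The final mass $W$ satisfies
\begin{equation}\label{W}
W^2=M^2+Q^2(\omega-1).
\end{equation}
Choose the Breit frame, where $q^\pm=\mp Q$ and $P^\pm=Me^{\pm\eta}$. Then
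$\sinh\eta=Q\omega/2M$, or
\begin{equation}\label{w}
e^\eta=\frac QM\,w,\qquad
w=\frac12\Big(\omega+\sqrt{\omega^2+4M^2\ep}\Big).
\end{equation}
Here $1/w$ is Nachtmann's variable~\cite{nacht73}, and Kim's ratio is
\begin{equation}\label{ratio}
e^{-2\eta}=M^2\ep/w^2 .
\end{equation}
The boost splits into two factors,
\begin{equation}\label{split}
U(\eta)\psi=U_0\psi_w,\qquad U_0=U(\ln(Q/M)),\qquad \psi_w=U(\ln w)\psi .
\end{equation}
The large squeeze $U_0$ is the same for all final states, and so is $q$.
All dependence on the final mass lies in the bounded squeeze $\psi_w$.

\section{Sum over Final States}\label{sum}

We begin with the scalar current $\sum_a e_aJ_a$, where
$J_a=e^{iq\cdot y_a}$. By Eq.~(\ref{W}), the value of $\omega$ for a final
state is its eigenvalue of
\begin{equation}
Y=1+\ep(H-M^2).
\end{equation}
Suppose first that $Y$ has eigenvalues $\omega_n$ with projections
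$\Pi_n$, and let $\eta_n$ be the corresponding rapidities. For a real
weight $G\in C_c^\infty(0,\infty)$, the averaged inclusive strength is
$\sigma[G]=\sum_{ab}e_ae_b\sigma_{ab}[G]$, where
\begin{equation}\label{sigma}
\sigma_{ab}[G]=\sum_n G(\omega_n)\,
\big\langle \Pi_nJ_aU(\eta_n)\psi,\ \Pi_nJ_bU(\eta_n)\psi\big\rangle .
\end{equation}
The terms with $a\ne b$ are the interference terms. For a general
spectrum, let $\Pi_n$ be the spectral projections of $Y$ on the intervals
of a partition, choose $\omega_n$ in each interval, and let the mesh tend
to zero. We shall see that this limit exists.

Closure cannot be applied to Eq.~(\ref{sigma}), because the initial vector
changes with $n$. We deal with this by a Fourier device familiar from the
theory of operator integrals~\cite{bs03}. Let $\phi(\omega)$ be a
compactly supported vector-valued function with
\[
\|\phi\|_1^2=\int\big(\|\phi\|^2+\|\phi'\|^2\big)\,d\omega<\infty .
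\]
Write $\phi(\omega)=\int e^{it\omega}\hat\phi(t)\,dt$, and define
\begin{equation}\label{I}
I(Y,\phi)=\int e^{itY}\hat\phi(t)\,dt .
\end{equation}
The Schwarz inequality with weight $1+t^2$ and Plancherel's theorem give
\begin{equation}\label{bound}
\|I(Y,\phi)\|\le\int\|\hat\phi(t)\|\,dt\le\|\phi\|_1
\end{equation}
for every self-adjoint $Y$. Moreover,
\[
\sum_n\Pi_n\phi(\omega_n)
=\int\Big(\sum_n e^{it\omega_n}\Pi_n\Big)\hat\phi(t)\,dt .
\]
The operator in parentheses is unitary. It equals $e^{itY}$ for a point
spectrum, and for a partition it differs from $e^{itY}$ by at most $|t|$
times the mesh. The sum therefore equals, or converges to, $I(Y,\phi)$.

Choose a real $\chi\in C_c^\infty(0,\infty)$ equal to one on the support
of $G$. Since the $\Pi_n$ are orthogonal, Eq.~(\ref{sigma}) is the inner
product of two such sums. Using Eq.~(\ref{split}), and the fact that $U_0$
commutes with $Y$, we obtain
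\begin{equation}\label{master}
\sigma_{ab}[G]=\big\langle \tilde J_a\,I(Y_a,\chi\psi_w),\
\tilde J_b\,I(Y_b,G\psi_w)\big\rangle .
\end{equation}
Here $Y_a=\tilde J_a^{-1}Y\tilde J_a$, and
\begin{equation}\label{qtilde}
\tilde J_a=U_0^{-1}J_aU_0=e^{i\tilde q\cdot y_a},\qquad
\tilde q\cdot y=-\frac{Q^2}{2M}\,y^++\frac M2\,y^- .
\end{equation}

Conjugation by $\tilde J_a$ leaves $V$ unchanged and replaces $k_b$ by
$k_b+\gamma_{ab}\tilde q$, as in Ref.~\cite{grs72}. It therefore replaces
$H$ by $H+2N\tilde q\cdot k_a+(N-1)Q^2$. On $C_c^\infty$ this gives the
exact identity
\begin{equation}\label{AB}
Y_a=A_a+\ep B_a,\qquad
A_a=N\Big(1-\frac{k_a^+}{M}\Big),\qquad
B_a=H-M^2+NMk_a^- .
\end{equation}
This is the operator form of Kim's comparison of time scales. The
potential occurs only in $B_a$, whose coefficient is proportional to
$e^{-2\eta}$ by Eq.~(\ref{ratio}).

\section{Feynman's Parton Picture}\label{parton}

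The proofs below do not use the eigenvalue equation for $\psi$. They apply
also to wave packets, with $M>0$ as a parameter.

\begin{theorem}\label{th1}
Let $H$ be as in Sec.~\ref{kin}, and let $\|K\psi\|<\infty$. Then
\begin{equation}\label{main}
\lim_{Q\to\infty}\sigma_{ab}[G]
=\delta_{ab}\int G(\omega)\,\rho_a(1/\omega)\,\frac{d\omega}{N\omega}.
\end{equation}
\end{theorem}

The proof has four steps.

{\it Step 1. Reduction to smooth functions.} We have
$\partial_\omega\psi_w=i(\partial_\omega\ln w)U(\ln w)K\psi$, with
$0<\partial_\omega\ln w\le1/\omega$. By Eqs.~(\ref{bound}) and
(\ref{master}), $\sigma_{ab}[G]$ is a quadratic form in $\psi$ which is
bounded in the norm $\|\psi\|+\|K\psi\|$, uniformly in $Q$. The right side
of Eq.~(\ref{main}) is the expectation of a bounded operator. The space
$C_c^\infty$ is invariant under $U(\eta)$, and is therefore a core for
$K$. It suffices to take $\psi\in C_c^\infty$.

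{\it Step 2. Removal of the interaction.} Up to a phase, $e^{isA_a}$ is a
translation of the variables $y^-$, so it preserves $C_c^\infty$. For $f$
in this space, differentiation of $e^{i(t-s)Y_a}e^{isA_a}f$ gives
\begin{equation}\label{duh}
\big(e^{itY_a}-e^{itA_a}\big)f
=i\ep\int_0^t e^{i(t-s)Y_a}B_a\,e^{isA_a}f\,ds .
\end{equation}
The vector $B_ae^{isA_a}f$ is continuous in $s$, because $V$ is locally
square integrable. Hence $e^{itY_a}\to e^{itA_a}$ on a dense set, and by
unitarity on every vector. Also $G\psi_w\to G\psi_\omega$ in the norm
$\|\cdot\|_1$, where $\psi_\omega=U(\ln\omega)\psi$.
Equation~(\ref{bound}) and dominated convergence now give the norm limit
\begin{equation}\label{Phi}
I(Y_a,G\psi_w)\longrightarrow\Phi_a[G]=I(A_a,G\psi_\omega).
\end{equation}

{\it Step 3. Interference terms.} For $a\ne b$, Eq.~(\ref{master}) becomes
\begin{equation}\label{RL}
\sigma_{ab}[G]=\int\overline{\Phi_a[\chi]}\;\Phi_b[G]\;
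e^{i\tilde q\cdot(y_b-y_a)}\,dy+o(1).
\end{equation}
This is the Fourier transform of a fixed integrable function, at a
frequency of order $Q^2$. It tends to zero by the Riemann--Lebesgue lemma.

{\it Step 4. Diagonal terms.} The variables $y_b^+$ and $k_b^+$ all
commute, and a Fourier transformation in $y^-$ diagonalizes them. Let
$\mathbb E$ denote the expectation for their joint probability density in
the state $\psi$. In this representation,
\[
\psi_\omega(y^+,k^+,y_\perp)
=\omega^{-(N-1)}\,\psi(y^+/\omega,\,k^+/\omega,\,y_\perp).
\]
Since $A_a$ is a multiplication operator, Eq.~(\ref{I}) says that
$I(A_a,\phi)$ is $\phi(\omega)$ evaluated at $\omega=N(1-k_a^+/M)$.

Take $k_a^+$ as one of the $2N-2$ independent coordinates, and substitute
$(y^+,k^+)=\omega(\bar y^+,\bar k^+)$. The condition on $\omega$ becomes
$1/\omega=1/N+\bar k_a^+/M$, which is the momentum fraction $x_a$. We have
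$|dk_a^+/d\bar k_a^+|=\omega^2/N$, and each of the other $2N-3$
coordinates contributes a factor $\omega$. Together with
$\omega^{-2(N-1)}$ from the wave functions, this leaves $\omega/N$.

For later use we include a smooth multiplier $F(\omega;y^+,k^+)$ with
polynomially bounded derivatives. The calculation holds for any $\psi$ in
the Schwartz space $\cS$, and gives
\begin{equation}\label{F}
\big\langle\Phi_a[\chi],\,I(A_a,GF\psi_\omega)\big\rangle
=\mathbb E\left[\frac{G(1/x_a)}{Nx_a}\,
F\Big(\frac1{x_a};\frac{y^+}{x_a},\frac{k^+}{x_a}\Big)\right].
\end{equation}
The choice $F=1$ is Eq.~(\ref{main}). This proves Theorem~\ref{th1}.

\medskip
The next theorem shows that the diagonal and interference terms approach
their limits at very different rates.

\begin{theorem}\label{th2}
Suppose in addition that $V$ is smooth, that $V$ and each of its
derivatives are polynomially bounded, and that $\psi\in\cS$. Then, for
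every $m$,
\begin{equation}
\sigma_{aa}[G]=\sum_{j<m}c_{aj}[G]\,\ep^j+O(\ep^m),\qquad
\sigma_{ab}[G]=O(\ep^m)\quad(a\ne b),
\end{equation}
where $c_{a0}[G]$ is given by Eq.~(\ref{main}).
\end{theorem}

To prove this, note that $B_a$ and $e^{isA_a}$ now act continuously on
$\cS$, the latter with bounds polynomial in $s$. Thus Eq.~(\ref{duh})
holds on $\cS$ and can be iterated $m$ times. The first $m$ terms contain
only $B_a$ and $e^{isA_a}$. In the remainder, $Y_a$ occurs only in a
unitary factor on the extreme left. The norm of the remainder is therefore
at most $\ep^m$ times a polynomial in $|t|$ times a Schwartz seminorm of
$f$.

The function $(\omega,\ep)\mapsto G\psi_w$ is smooth with values in $\cS$,
up to and including $\ep=0$. Expand it in $\ep$ by Taylor's formula. The
Fourier transforms in $\omega$ of the coefficients and of the remainder
decrease faster than any power of $t$, in every seminorm. We may therefore
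integrate over $t$ in Eq.~(\ref{I}), with the result
\begin{equation}
I(Y_a,G\psi_w)=\sum_{j<m}\ep^j\,\Phi_a^{(j)}[G]+O(\ep^m),\qquad
\Phi_a^{(j)}[G]\in\cS .
\end{equation}
Insert this into Eq.~(\ref{master}). For $a=b$ the factors $\tilde J_a$
cancel, and the expansion follows. For $a\ne b$, each term is the Fourier
transform of a Schwartz function at a frequency of order $1/\ep$, and is
$O(\ep^m)$. This proves Theorem~\ref{th2}.

Each order uses only finitely many seminorms of $\psi$. For less regular
states, such as those of Eq.~(\ref{example}), the expansion holds as far
as their regularity allows.

\medskip
We can now pass to the electromagnetic current. Minimal coupling gives
\begin{equation}
\mathcal J^\mu=N\sum_a e_aJ_a(2p_a+q)^\mu .
\end{equation}
It is conserved between eigenstates, since
$q\cdot\mathcal J=\sum_a e_a[(H-W^2)J_a-J_a(H-M^2)]$. For final masses
$M_n$, the hadronic tensor is
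\[
W^{\mu\nu}=\frac12\sum_n\delta(W^2-M_n^2)\,
\langle\Pi_n\mathcal J^\mu U(\eta)\psi,\ \Pi_n\mathcal J^\nu U(\eta)\psi\rangle .
\]
For an unpolarized target in the Breit frame, $W^{11}=F_1$ and
$2xW^{00}=(1+4M^2x^2\ep)F_2-2xF_1$.

Let $\psi\in\cS$. The vertex in $\mathcal J^0/Q$ is
\[
U_0^{-1}\,\frac{2Np_a^0}{Q}\,U_0
=w+\frac{\ep M^2}{w}+\frac{Nk_a^+}{M}+\ep NMk_a^- .
\]
At $\ep=0$ this is $\omega+N-A_a$, which equals $N$ when $\omega=A_a$.
Steps 2--4 apply with this operator acting on $\psi_w$ in both factors,
and they give $\int GW^{00}d\omega\to\frac12N^2\lim\sigma[G]$. The vertex
in $\mathcal J^1/Q$ is $2Nk_a^1/Q$, so that $F_1=O(\ep)$ by
Eq.~(\ref{bound}). Thus, after averaging over $x$,
\begin{equation}\label{F2}
F_1\to0,\qquad F_2\to x\sum_a e_a^2f_a(x),\qquad f_a(x)=Nx\,\rho_a(x).
\end{equation}
This is the parton model for spinless quarks. The factor $Nx$ is missed if
the parton distribution is simply identified with the density $\rho_a$ of
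the boosted wave function.

\section{Covariant Harmonic Oscillators}\label{osc}

For the oscillator the strength of each level can be found exactly. This
tests the preceding theorems and shows that they are sharp.

Let $\psi_0$ be the Gaussian ground state, of mass $M$. Then
$H=M^2+2N\hat n$, where $\hat n$ is the number of space-like quanta minus
the number of time-like quanta. The levels are $\omega_n=1+2Nn\ep$. Denote
by $P_{ab}(n)$ the inner product in Eq.~(\ref{sigma}).

We evaluate it in the target rest frame, where $q^0=\nu=Q\sinh\eta$ and
$|\mathbf q|=Q\cosh\eta$. The vectors $J_a\psi_0$ are coherent states, so
\[
\langle J_a\psi_0,\,e^{is\hat n}J_b\psi_0\rangle
=\exp\Big\{-\frac\gamma2\big(|\mathbf q|^2+\nu^2\big)
+\frac{\gamma_{ab}}2\big(|\mathbf q|^2e^{is}+\nu^2e^{-is}\big)\Big\}.
\]
The coefficient of $e^{ins}$ is
\begin{equation}\label{bessel}
P_{ab}(n)=e^{-\gamma(|\mathbf q|^2+\nu^2)/2}\,(\coth\eta)^n\,
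I_n(\gamma_{ab}\,\nu|\mathbf q|),
\end{equation}
where $I_n$ is the modified Bessel function. Its representation
$I_n(z)=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{z\cos s}\cos ns\,ds$ gives, for
$z\to+\infty$ and uniformly in $n$,
\begin{equation}\label{asym}
I_n(z)=\frac{e^z}{\sqrt{2\pi z}}\Big[e^{-n^2/2z}+O(1/z)\Big].
\end{equation}

Keep $x$ in a compact subset of $(0,\infty)$, and use $n=M\nu(1-x)/N$ and
$Q^2=2M\nu x$. With $r=1/\sinh^2\eta$ we have $|\mathbf q|=\nu\sqrt{1+r}$.
The exponent in $P_{aa}(n)$ is then
\[
-\frac\gamma2\big(|\mathbf q|-\nu\big)^2+\frac n2\ln(1+r)
-\frac{n^2}{2\gamma\nu|\mathbf q|}
=-\frac{M^2}{2\gamma}\Big(x-\frac1N\Big)^2\Big(1-\frac r2\Big)+O(r^2),
\]
and the prefactor is $(2\pi\gamma\nu^2)^{-1/2}(1+r)^{-1/4}$. Hence
\begin{equation}\label{local}
P_{aa}(n)=\frac{\rho(x)}{M\nu}\left\{1+e^{-2\eta}
\left[\frac{M^2}{\gamma}\Big(x-\frac1N\Big)^2-1\right]
+O(e^{-4\eta})\right\}.
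\end{equation}
Here $\rho$ is the Gaussian density with mean $1/N$ and variance
$\gamma/M^2$, which is $\rho_a$ for the state $\psi_0$. Since $1/M\nu$ is
the level spacing in $\omega$ divided by $N\omega$, the leading term is
Eq.~(\ref{main}), now valid level by level. The next term shows that
$c_{a1}$ is not zero. The order $e^{-2\eta}$ cannot be improved.

For $a\ne b$, Eq.~(\ref{bessel}) gives
\begin{equation}\label{inter}
\frac{P_{ab}(n)}{P_{aa}(n)}
=(-1)^n\,\frac{I_n(\nu|\mathbf q|/N)}{I_n((N-1)\nu|\mathbf q|/N)} .
\end{equation}
For two quarks this is $(-1)^n$ at every rapidity. It is the parity
alternation of Ref.~\cite{close01}, and it shows that the average in
Theorem~\ref{th1} cannot be omitted. For $N\ge3$, Eq.~(\ref{asym}) gives
\begin{equation}
\ln\left|\frac{P_{ab}(n)}{P_{aa}(n)}\right|
=-\frac{N-2}{N}\,\nu|\mathbf q|+O(1)
\sim-\frac{N-2}{4N}\,M^2x^2e^{4\eta}.
\end{equation}
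For three or more quarks, the interference at each single level is doubly
exponentially small in the rapidity.

\section{Time-like Excitations}\label{time}

So far we have summed over all normalizable final states.
Reference~\cite{kim96} admits only those with no time-like quanta in their
own rest frame. For the oscillator, and a final momentum $P'=P+q$, the
number of these quanta is
\begin{equation}\label{T}
T=\frac1{2W^2}\sum_b\big[(P'\cdot y_b)^2+(P'\cdot k_b)^2\big]-\frac{N-1}2 .
\end{equation}
This operator commutes with $H$. Put $n=Q^2(\omega-1)/2N$, the number of
levels by which the final state lies above the target. Let $G\ge0$ be
supported in the physical region $\omega>1$. Let $\sigma^{\le\lambda}[G]$
be the part of $\sigma[G]$ due to final states with $T\le\lambda n$.

To state the result, write $k_b^+=(\gamma_{ab}/\gamma)k_a^++\kappa_b$. The
$\kappa_b$ are the relative light-cone momenta of the spectators. Define
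\begin{equation}\label{Lambda}
\Lambda_a=\lambda_N+\frac{NZ_a}{4M^2(1-x_a)^2},\qquad
\lambda_N=\frac{(N-2)^2}{4(N-1)},
\end{equation}
with $Z_a=\sum_b[(y_b^+)^2+\kappa_b^2]$.

\begin{theorem}\label{th3}
For the oscillator, every $\psi\in\cS$ and every $\lambda\ge0$,
\begin{equation}\label{cut}
\lim_{Q\to\infty}\sigma^{\le\lambda}[G]
=\sum_a e_a^2\;\mathbb E\left[\frac{G(1/x_a)}{Nx_a}\,
\mathbf 1(\Lambda_a\le\lambda)\right].
\end{equation}
In particular, the limit is zero if $\lambda\le\lambda_N$.
\end{theorem}

For the proof, we conjugate $T/n$ by $U_0\tilde J_a$. Conjugation by $U_0$
replaces the components of $P'$ by $P'^+=M(w-1)$ and $P'^-=M/w+Q^2/M$.
Thus $P'\cdot v$ becomes $-(Q^2/2M)L(v)$, where
\[
L(v)=(1+\ep M^2/w)\,v^++\ep M^2(w-1)\,v^- .
\]
Conjugation by $\tilde J_a$ adds
$\gamma_{ab}P'\cdot q=-\gamma_{ab}Q^2(\omega-2)/2$ to $P'\cdot k_b$. Hence
$T/n$ becomes
\begin{equation}\label{S}
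S_a=\frac{N\sum_b\big\{L(y_b)^2+[L(k_b)+\gamma_{ab}M(\omega-2)]^2\big\}}
{4M^2(\omega-1)(\omega-1+\ep M^2)}-\frac{\ep N(N-1)}{\omega-1}.
\end{equation}

As a function of $\lambda$, $\sigma^{\le\lambda}[G]$ is the distribution
function of a finite positive measure. Since $T$ commutes with the
$\Pi_n$, the derivation of Eq.~(\ref{master}) gives its Fourier transform
as
\begin{equation}\label{char}
\sum_{ab}e_ae_b\big\langle\tilde J_a\,I(Y_a,\chi\psi_w),\
\tilde J_b\,I(Y_b,Ge^{i\theta S_b}\psi_w)\big\rangle .
\end{equation}
The operator $S_b$ is a real quadratic polynomial in $y$ and $k$, with
coefficients smooth in $(\omega,\ep)$ up to $\ep=0$. Such operators
generate the metaplectic representation extended by the Heisenberg group,
and Schwartz functions are smooth vectors for it~\cite{folland}. Thus
$Ge^{i\theta S_b}\psi_w$ is smooth in $(\omega,\ep)$, and it converges in
$\|\cdot\|_1$ as $\ep\to0$. Steps 2 and 3 apply unchanged, and only the
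terms with $a=b$ remain.

At $\ep=0$ we have $L(v)=v^+$, so $S_a$ is a function of $y^+$ and $k^+$,
and Eq.~(\ref{F}) applies with $F=e^{i\theta S_a}$. From
$\sum_b\gamma_{ab}^2=\gamma$ and $\sum_b\gamma_{ab}\kappa_b=0$,
\[
\sum_b\big[k_b^++\gamma_{ab}M(\omega-2)\big]^2
=\frac1\gamma\big[k_a^++\gamma M(\omega-2)\big]^2+\sum_b\kappa_b^2 .
\]
At $k_a^+=M(1-\omega/N)$, the bracket on the right is
$M(\omega-1)(N-2)/N$. It contributes $\lambda_N$ to $S_a$. The remaining
variables are rescaled by $\omega=1/x_a$ in Eq.~(\ref{F}), and they give
the second term of $\Lambda_a$. Therefore Eq.~(\ref{char}) tends to
\[
\sum_a e_a^2\;\mathbb E\left[\frac{G(1/x_a)}{Nx_a}\,
e^{i\theta\Lambda_a}\right].
\]
By L\'evy's continuity theorem, the measures converge weakly. The limit
has no atoms, because $\mathbb E$ has a density and the level sets of
$\Lambda_a$ have measure zero. The distribution functions therefore
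converge at every $\lambda$. This proves Theorem~\ref{th3}.

\medskip
In the ground state, the orthonormal components of $y^+$ and $k^+$ are
independent Gaussian variables of unit variance. Hence $Z_a$ is
independent of $x_a$ and has the $\chi^2$ distribution with
$(N-1)+(N-2)$ degrees of freedom. The fraction of the parton cross section
that is recovered at a given $x$ is
\begin{equation}
{\rm Prob}\left[\chi^2_{2N-3}\le\frac{4M^2(1-x)^2}{N}\,
(\lambda-\lambda_N)\right].
\end{equation}
For three quarks, nothing is recovered until $T$ exceeds $n/8$. The
threshold has a simple meaning. In the final rest frame the struck quark
carries the energy $W/2$ instead of $W/N$, and the excess must be stored
in the relative-energy oscillator.

Since $n\simeq M^2x(1-x)e^{2\eta}/2N$, any cutoff $T=o(e^{2\eta})$ gives a
vanishing limit, for every $N\ge2$. This includes the rule $T=0$. The
target may be free of time-like excitations, but the states produced from
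it cannot be.

\section*{Concluding Remarks}

The ratio $e^{-2\eta}$ of Ref.~\cite{kim96} now has a precise meaning. It
is the expansion parameter in Eq.~(\ref{AB}), and it gives the size of the
correction to scaling for each quark. The averaged interference between
quarks is much smaller. The rapidity is that of the target in the Breit
frame, so it is fixed by $x$ and $Q^2$ and not by the energy of the hadron
beam alone. Neither the Gaussian wave function nor the oscillator
potential is needed for the parton formula.

These are theorems about a covariant wave equation with a fixed number of
spinless quarks, and not about QCD. They give neither logarithmic scaling
violation nor an infinite number of partons. The operator $H$ need not be
bounded below, and $\rho_a$ need not vanish outside $0<x<1$, although only
final states with $W>M$ enter in that interval. For the oscillator,
Theorem~\ref{th3} shows that the parton cross section and the absence of
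time-like excitations cannot both be kept.

\end{document}
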